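\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand\E{{\mathbb E}}
\newcommand\p{{\mathbb P}}
\newcommand\LL{{\mathbb L}}
\newcommand\I{{\mathbf 1}}
\newcommand\tF{\widetilde{\mathcal F}}
\newcommand\tMon{\widetilde{\rm Mon}}
\newcommand\eps{\varepsilon}

\begin{document}
\begin{center}
{\bf\Large A short proof of the Merlev\`ede--Rio strong approximation theorem for dependent sequences}
\vskip15pt
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\it Key words}: strong approximation, Skorohod embedding, martingale approximation, $\alpha$-dependence, strong mixing.

\smallskip
\noindent{\it Mathematics Subject Classification} (2020): 60F17, 60G10, 60G42.

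\begin{center}{\bf Abstract}\end{center}
For $2<p\le 3$, Merlev\`ede and Rio obtained the rate $n^{1/p}$, up to logarithms, in the strong invariance principle for $\alpha$-dependent sequences. We give a short proof of their whole theorem, with the same logarithmic factors. It combines a martingale approximation with a Skorohod embedding whose clock is corrected after each block. The argument works without change for $2<p\le4$.

\section{Introduction}

A strong invariance principle couples a centered stationary sequence $(X_i)$ with i.i.d.\ Gaussian variables $(Z_i)$ so that
\begin{equation}\label{sip}
\sup_{k\le n}\Big|\sum_{i=1}^k(X_i-Z_i)\Big|=O(a_n)\quad\text{almost surely or in }\LL^2 .
\end{equation}
For independent variables, Strassen (1964) obtained such a coupling from the Skorohod embedding. Under a moment of order $p\in]2,4[$ this method gives the almost sure rate $n^{1/p}(\log n)^{1/2}$ (Breiman (1967)). The quantile constructions of Koml\'os, Major and Tusn\'ady (1976) and Major (1976) remove the logarithm.

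For dependent variables one can embed an approximating martingale, as in Shao and Lu (1987), Wu (2007) and Dedecker, Doukhan and Merlev\`ede (2012). Let $\alpha(k)$ be the strong mixing coefficients and $Q$ the quantile function of $|X_0|$. The natural substitute for a moment of order $p$ is
\begin{equation}\label{natural}
\sum_{k\ge1}k^{p-2}\int_0^{\alpha(k)}Q^p(x)\,dx<\infty .
\end{equation}
The last of these three papers needs the larger weight $k^{p-1-2/p}$, up to logarithms.

Merlev\`ede and Rio (2012, Theorem 2.1) reached (\ref{natural}) for $p\le3$, with coefficients weaker than those of strong mixing. Their rate $a_n=n^{1/p}(\log n)^{1/2-1/p}$ is also smaller than the usual rate of the embedding. They couple blocks by conditional quantile transformations. This calls for a conditional comparison of Wasserstein and Zolotarev distances, a long Lindeberg expansion for dependent variables, and a Fuk--Nagaev inequality derived from a second such expansion. Dedecker, Merlev\`ede and Rio (2022, 2023) extended this scheme to $p\le4$, for bounded variables and coefficients involving four indices. We know of no proof of the theorem by another route.

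We show that the embedding does suffice, and that none of these three tools is needed. There are two steps. First, a truncation produces a bounded martingale, and the second and fourth powers of a single identity give the required estimates on its quadratic variation (Proposition \ref{mart}). Second, we keep the clock of the embedding from drifting (Proposition \ref{clock}). Multiplying a Brownian increment of duration $m$ by $1+e$ changes its variance by about $2em$, but costs only $e^2m$ in mean square. The clock error made on one block can therefore be cancelled cheaply on the next. The clock then stays within two block lengths of the true time, and the modulus of continuity of Brownian motion takes care of the fluctuations inside blocks.

Several ingredients are borrowed. The dyadic ranges, the block lengths and the truncation are those of Merlev\`ede and Rio, and the truncation level goes back to Rio (1995). The martingale is built as in Gordin (1969). Lemma \ref{cov} is a form of the covariance inequalities of Rio (1993) and Dedecker and Rio (2008), which Merlev\`ede and Rio also use; we prove it directly. Cutting off an excess of variance and filling a deficit with independent noise is a familiar device for martingales (see Bolthausen (1982)). Eldan, Mikulincer and Zhai (2020) bound transport costs by comparing two integrands against one Brownian motion. We have not found the block-to-block correction of the clock in the literature.

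The theorem is stated in Section \ref{main} and proved in Section \ref{proofs}. Three elementary lemmas on quantile functions are collected in the Appendix.

\section{Definitions and main result}\label{main}

Let $(Y_i)_{i\in\mathbb Z}$ be a strictly stationary real sequence. The probability space is assumed to carry a variable $\delta$, uniform on $[0,1]$ and independent of $(Y_i)$. Write $\E_i$ for the conditional expectation given $\mathcal F_i=\sigma(Y_k:k\le i)$, and $V^{(0)}=V-\E V$.

\begin{Definition}
The quantile function of a random variable $V$ is $Q_V(x)=\inf\{t\ge0:\p(|V|>t)\le x\}$, $x\in[0,1]$. It is nonincreasing and right continuous, and $Q_V(1)=0$.
\end{Definition}

\begin{Definition}
Let $Q$ be an integrable quantile function. A function $g$ is in $\tMon(Q)$ if it is monotonic on an open interval, vanishes outside it, and satisfies $Q_{g(Y_0)}\le Q$. The class $\tF(Q)$ is the closed absolutely convex hull of $\tMon(Q)$ in $\LL^1(P_{Y_0})$.
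\end{Definition}

\begin{Definition}
Let $\alpha(0)=1$. For $n\ge1$, let $\alpha(n)$ be the supremum of $\|\E_0V-\E V\|_1$ over the variables
$$V=\I_{Y_i\le x}^{(0)}\quad\text{and}\quad V=\I_{Y_i\le x}^{(0)}\,\I_{Y_j\le y}^{(0)},\qquad n\le i\le j,\quad x,y\in\mathbb R .$$
\end{Definition}

The sequence $\alpha(n)$ is nonincreasing. Let $\chi_k$ be the indicator of $[0,\alpha(k)[$, and put
$$\alpha^{-1}(x)=\min\{q\ge0:\alpha(q)\le x\}=\sum_{k\ge0}\chi_k(x),\qquad R=\alpha^{-1}\cdot(Q\vee1),$$
$$M_{p,\alpha}(Q)=\int_0^1R^{p-1}(x)Q(x)\,dx,\qquad \Lambda_{p,\alpha}(Q)=\sup_{0<x\le1}xR^{p-1}(x)Q(x).$$
By monotonicity, $\Lambda_{p,\alpha}(Q)\le M_{p,\alpha}(Q)$.

\begin{Theorem}\label{thm}
Let $f\in\tF(Q)$, $X_i=f(Y_i)^{(0)}$ and $S_k=X_1+\dots+X_k$. If $M_{2,\alpha}(Q)<\infty$, the series $\E X_0^2+2\sum_{k\ge1}\E(X_0X_k)$ converges to some $\sigma^2\ge0$. Suppose further that $p\in]2,4[$ and $\Lambda_{p,\alpha}(Q)<\infty$, or that $p=4$ and $M_{4,\alpha}(Q)<\infty$.
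\begin{enumerate}
\item Let $\sigma^2>0$.
\begin{enumerate}
\item There are i.i.d.\ $N(0,\sigma^2)$ variables $(Z_i)_{i\ge1}$ such that
$$\sup_{k\le n}\Big|S_k-\sum_{i=1}^kZ_i\Big|=O\big(n^{1/p}(\log n)^{1/2-1/p}\big)\quad\text{in }\LL^2 .$$
If $p<4$ and $M_{p,\alpha}(Q)<\infty$, this bound also holds almost surely.
\item For each $\eps>0$ there are i.i.d.\ $N(0,\sigma^2)$ variables $(\widetilde Z_i)_{i\ge1}$ such that
$$\sup_{k\le n}\Big|S_k-\sum_{i=1}^k\widetilde Z_i\Big|=O\big(n^{1/p}(\log n)^{1/2}(\log\log n)^{(1+\eps)/p}\big)\quad\text{a.s.}$$
\end{enumerate}
\item Let $\sigma^2=0$.
\begin{enumerate}
\item $\sup_{k\le n}|S_k|$ is $O(n^{1/p})$ in $\LL^2$. For each $\eps>0$ it is almost surely $O\big((n\log n)^{1/p}(\log\log n)^{(1+\eps)/p}\big)$.
\item If $p<4$ and $M_{p,\alpha}(Q)<\infty$, then $\sup_{k\le n}|S_k|=o(n^{1/p})$ a.s.
\end{enumerate}
\end{enumerate}
\end{Theorem}

\begin{Remark}
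Theorem 2.1 of Merlev\`ede and Rio is this statement with $3$ in place of $4$. It is contained in Theorem \ref{thm}, since $\Lambda_{3,\alpha}\le M_{3,\alpha}$. Our $\alpha(n)$ is their $\alpha_{2,\mathbf Y}(n)$: the independent uniform variables that they add to the filtration do not affect it. Their application to iterates of intermittent maps needs a separate time reversal, which we do not discuss.
\end{Remark}

\section{Proofs}\label{proofs}

We assume throughout that $M_{2,\alpha}(Q)<\infty$. Constants $C$ never depend on the indices $j,k,m,n,J,L,N$, and $a\asymp b$ means $a/C\le b\le Ca$. Integrals without limits are over $[0,1]$. A sequence is called \emph{stationary and adapted} if its $k$-th term is a fixed function of $(Y_k,Y_{k-1},\dots)$.

If $Q=0$ there is nothing to prove. Otherwise we replace $Q$ by $Q\vee1$ on $[0,1[$. This enlarges $\tF(Q)$ and leaves $R$ unchanged. It also preserves the hypotheses, because $Q\vee1\le CQ$ near $0$, while $Q$ and $R$ are bounded away from the origin. So from now on
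$$Q\ge1\ \text{ on }[0,1[\qquad\text{and}\qquad R=\alpha^{-1}Q .$$
All errors will be measured by
$$K(m)=\int QR\,\Big(1\wedge\frac{R^2}{m}\Big)\qquad\text{and}\qquad\psi(x)=|x|\wedge x^2 .$$
Note that $K(m)\le M_{2,\alpha}(Q)$. Also $\psi(cx)\le c^2\psi(x)$ for $c\ge1$, so that $\psi(x+y)\le4\psi(x)+4\psi(y)$.

The theorem rests on two propositions. Only the first involves the dependence coefficients.

\begin{Proposition}\label{mart}
The series defining $\sigma^2$ converges absolutely, and $\sigma^2\ge0$. For each integer $m\ge1$ there are stationary and adapted sequences $(d_k)$, $(\theta_k)$, $(U_k)$ with
$$X_k=d_k+\theta_{k-1}-\theta_k+U_k,\qquad\E_{k-1}d_k=0,\qquad|\theta_k|\le2\sqrt m,$$
such that, for all $n\ge1$,
\begin{gather}
\E\max_{k\le n}(U_1+\dots+U_k)^2\le CnK(m),\qquad(\|d_0\|_2-\sigma)^2\le CK(m),\label{rem}\\
\E d_0^4\le CmK(m),\qquad\E\psi\Big(\frac1m\sum_{k=1}^md_k^2-\sigma^2\Big)\le CK(m).\label{quad}
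\end{gather}
\end{Proposition}

\begin{Proposition}\label{clock}
Let $(d_k)_{k\ge1}$ be a martingale difference sequence in $\LL^4$, independent of $\delta$. Cut the positive integers into consecutive blocks $I_j=]n_{j-1},n_j]$, where $n_0=0$, with nondecreasing lengths $m_j$. Put
$$\mathcal E_j=m_j\,\E\psi\Big(\frac1{m_j}\sum_{k\in I_j}d_k^2-1\Big)+\frac1{m_j}\sum_{k\in I_j}\E d_k^4 .$$
Then there are a standard Brownian motion $W$ and random times $c_k\ge0$ such that $|c_k-k|\le2m_j$ for $k\in I_j$ and, for all $J\ge1$,
$$\E\max_{k\le n_J}\big(d_1+\dots+d_k-W(c_k)\big)^2\le C\sum_{j\le J}\mathcal E_j .$$
\end{Proposition}

\subsection{Proof of Proposition \ref{mart}}

For a nonincreasing function $g\ge0$ on $[0,1]$, write
\begin{equation}\label{dom}
V\prec g\qquad\text{if}\qquad\E(|V|\I_A)\le\int_0^{\p(A)}g\quad\text{for every event }A .
\end{equation}
This is the Hardy--Littlewood--P\'olya order. It implies $\E|V|\le\int g$. Such bounds can be added and multiplied, and they survive conditional expectations (Lemma \ref{rules}). Dependence enters only through Lemma \ref{cov}: for $j,k\ge0$,
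\begin{equation}\label{dep}
\E_0X_k\prec4Q\chi_k,\qquad\text{and}\qquad\E_0\big((X_kX_{k+j})^{(0)}\big)\prec32Q^2\chi_k\chi_j\ \text{ if $Q$ is bounded}.
\end{equation}
In particular $\sum_{k\ge0}\|X_0\E_0X_k\|_1\le16\int QR<\infty$. So the series converges absolutely, and $\sigma^2=\lim n^{-1}\E S_n^2\ge0$.

We also use the maximal inequality of Dedecker and Rio (2000, Proposition 1). For a centered, square integrable, stationary and adapted sequence $(\xi_k)$, it gives
$$\E\max_{k\le n}(\xi_1+\dots+\xi_k)^2\le16\,n\sum_{k\ge0}\|\xi_0\E_0\xi_k\|_1 .$$
Consequently, if $\E_0\xi_k\prec g\chi_k$ for all $k\ge0$, then
\begin{equation}\label{max}
\E\max_{k\le n}(\xi_1+\dots+\xi_k)^2\le16\,n\int g^2\alpha^{-1}.
\end{equation}

\medskip\noindent{\bf Truncation.}
Let $u=\inf\{x\in[0,1]:R(x)\le\sqrt m\}$, $q=\alpha^{-1}(u)$ and $b=Q(u)$. By right continuity $qb\le\sqrt m$. Either $q,b\ge1$, or $u=1$ and $q=b=0$. In both cases $\alpha(q)\le u$. Put
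$$\bar Q=Q\wedge b,\qquad\bar R=\bar Q\sum_{j=0}^q\chi_j,\qquad\text{so that}\quad\bar Q\le\bar R\le R\wedge2\sqrt m .$$
Since $R>\sqrt m$ on $[0,u[$, we have
\begin{equation}\label{two}
\int_0^uQR\le K(m),\qquad\int QR\bar R^2\le4mK(m).
\end{equation}

We can write $f=\bar f+\tilde f$ with $\bar f\in\tF(\bar Q)$ and $\tilde f\in\tF((Q-b)_+)$. For $f\in\tMon(Q)$, take $\bar f=(f\wedge b)\vee(-b)$. The general case follows because the sum of the two classes is absolutely convex and closed: both are weakly closed in $\LL^1$, and the first is uniformly bounded, hence weakly compact.

Let $\bar X_k=\bar f(Y_k)^{(0)}$, and define
$$\theta_k=\sum_{j=1}^q\E_k\bar X_{k+j},\qquad r_k=\E_k\bar X_{k+q},\qquad X_k'=\bar X_k-r_k,\qquad U_k=\tilde f(Y_k)^{(0)}+r_k .$$
Then $X_k=X_k'+U_k$ and $|\theta_k|\le2qb\le2\sqrt m$. Define the bounded variable $d_k$ by
\begin{equation}\label{key}
\theta_{k-1}+d_k=\theta_k+X_k' .
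\end{equation}
The right side equals $\sum_{j=0}^{q-1}\E_k\bar X_{k+j}$, so $\E_{k-1}d_k=0$. Now apply (\ref{dep}) to $\bar f$ and $\tilde f$. As $\chi_q\le\I_{[0,u[}$ and $(Q-b)_+\le Q\I_{[0,u[}$, we get for $k\ge0$
\begin{equation}\label{sizes}
\bar X_k,\ X_k'\prec8\bar Q,\qquad\theta_k\prec4\bar R,\qquad r_k\prec4Q\I_{[0,u[},\qquad\E_0U_k\prec8Q\I_{[0,u[}\,\chi_k .
\end{equation}

The last of these bounds, with (\ref{max}) and (\ref{two}), gives the first part of (\ref{rem}). Hence $\big|\,\|S_n\|_2-\sqrt n\,\|d_0\|_2\big|\le4\sqrt m+C\sqrt{nK(m)}$. Dividing by $\sqrt n$ and letting $n\to\infty$ gives the second part.

\medskip\noindent{\bf The fourth power of (\ref{key}).}
Since $\E(\theta_0^3d_1)=0$ and $\E\theta_0^4=\E\theta_1^4$,
$$\E\big(6\theta_0^2d_1^2+4\theta_0d_1^3+d_1^4\big)=\E\big((\theta_1+X_1')^4-\theta_1^4\big)\le4\,\E\big(|X_1'|(|\theta_1|+|X_1'|)^3\big).$$
By (\ref{sizes}) the right side is at most $C\int\bar Q\bar R^3$. On the left we use $6x^2+4xy+y^2\ge x^2+y^2/5$. With (\ref{two}), this yields
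\begin{equation}\label{four}
\E(\theta_0^2d_1^2)+\E d_1^4\le CmK(m),
\end{equation}
which contains the first part of (\ref{quad}).

\medskip\noindent{\bf The square of (\ref{key}).}
It reads $d_k^2=V_k+V_k'+\theta_k^2-\theta_{k-1}^2-2\theta_{k-1}d_k$, where
$$V_k=\bar X_k(\bar X_k+2\theta_k),\qquad V_k'=r_k(r_k-2\bar X_k-2\theta_k).$$
Centering and summing, we obtain
\begin{multline}\label{five}
\sum_{k=1}^md_k^2-m\sigma^2=\sum_{k=1}^m(V_k')^{(0)}+\sum_{k=1}^mV_k^{(0)}-2\sum_{k=1}^m\theta_{k-1}d_k\\
+(\theta_m^2-\theta_0^2)+m(\E d_0^2-\sigma^2).
\end{multline}
By (\ref{sizes}), $V_k'\prec CQR\I_{[0,u[}$. So the first term on the right has $\LL^1$ norm at most $CmK(m)$. Each of the other four has second moment at most $Cm^2K(m)$, for the following reasons.
\begin{itemize}
\item We have $V_k=\E_k(\bar X_k^2+2\sum_{j=1}^q\bar X_k\bar X_{k+j})$. So (\ref{dep}) gives $\E_0V_k^{(0)}\prec64\,\bar Q\bar R\chi_k$ for $k\ge0$. Apply (\ref{max}) and (\ref{two}), noting that $\bar Q^2\alpha^{-1}\le QR$.
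\item The variables $\theta_{k-1}d_k$ are orthogonal, and (\ref{four}) applies.
\item Since $Q\ge1$, $\E\theta_0^4\le C\int\bar R^4\le C\sqrt m\int QR\bar R^2\le Cm^{3/2}K(m)$.
\item Since $K$ is bounded, (\ref{rem}) gives $(\E d_0^2-\sigma^2)^2\le CK(m)$.
\end{itemize}
Divide (\ref{five}) by $m$. Use $\psi(x)\le|x|$ for the first term and $\psi(x)\le x^2$ for the others. This proves the second part of (\ref{quad}). \hfill$\diamond$

\subsection{Proof of Proposition \ref{clock}}

It is enough to build $W$ and $(c_k)$ for a copy of $(d_k)$ on another space. The transfer theorem (Kallenberg (2002), Theorem 6.10) then realizes them, with the same joint law, as measurable functions of the original sequence and $\delta$.

\medskip\noindent{\bf An embedding with pauses.}
Let $B$ be a standard Brownian motion. We use Skorohod's embedding in the following form (Kallenberg (2002), Chapter 14). For each centered law $\nu$ there is a random interval containing $0$, independent of $B$ and with law depending measurably on $\nu$, such that the first time $T$ at which $B$ hits an endpoint satisfies
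$$B(T)\sim\nu,\qquad\E T=\E B(T)^2,\qquad\E T^2\le4\,\E B(T)^4 .$$
As in Strassen (1967), we apply this step by step to the conditional law of $d_k$ given $d_1,\dots,d_{k-1}$, using the strong Markov property. Step $k$ runs from a stopping time $\tau_k'$ to a stopping time $\tau_k$. The filtration is that of $B$, enlarged at time $0$ by the independent variables used to draw the intervals. We take $\tau_1'=0$ and $\tau_{k+1}'=\tau_k$, except that we leave a pause after each block:
$$\tau_{n_j+1}'=\tau_{n_j}+m_j .$$
The increments $B(\tau_k)-B(\tau_k')$ form a copy of $(d_k)$, which we denote by the same letters. By Wald's identity the variables $\tau_k-\tau_k'-d_k^2$ are martingale differences. Their second moments are at most $5\E d_k^4$.

Block $j$ starts at $\beta_j=\tau_{n_{j-1}+1}'$. Write its duration as $\tau_{n_j}-\beta_j=m_j(1+e_j)$. By what precedes,
\begin{equation}\label{duration}
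m_j\,\E\psi(e_j)\le20\,\mathcal E_j .
\end{equation}
Let $\bar e_j$ be the point of $[-\frac12,\frac12]$ nearest to $e_j$. Then
\begin{equation}\label{clip}
\bar e_j^{\,2}\le\psi(e_j),\qquad|e_j-\bar e_j|\le\psi(e_j).
\end{equation}
The time $\zeta_j=\beta_j+m_j(1+\bar e_j)$ is the median of $\beta_j+m_j/2$, $\tau_{n_j}$ and $\beta_j+3m_j/2$, so it is a stopping time. Thanks to the pause, $\zeta_j\le\beta_{j+1}$.

\medskip\noindent{\bf Correcting the clock.}
Starting from $\ell_0=0$, define $h_j\ge0$ and $\ell_j$ by
\begin{equation}\label{rule}
h_j^2=1-\ell_{j-1}/m_j,\qquad\ell_j=m_jh_j^2\,\bar e_j .
\end{equation}
This makes sense by induction: if $|\ell_{j-1}|\le m_j$, then
\begin{equation}\label{lag}
0\le h_j^2\le2\qquad\text{and}\qquad|\ell_j|\le2m_j|\bar e_j|\le m_j\le m_{j+1}.
\end{equation}
The factor $h_j$ is known at time $\beta_j$. Hence the processes
$$F=\sum_{j\ge1}\I_{]\beta_j,\tau_{n_j}]},\qquad G=\sum_{j\ge1}h_j\I_{]\beta_j,\zeta_j]}$$
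are bounded and predictable, and $d_1+\dots+d_k=\int_0^{\tau_k}F\,dB$.

Let $\gamma(t)=\int_0^tG_s^2\,ds$. By (\ref{rule}), the increment of $\gamma$ over $[\beta_j,\beta_{j+1}]$ is $m_jh_j^2(1+\bar e_j)=m_j-\ell_{j-1}+\ell_j$. Therefore
$$\gamma(\beta_{j+1})=n_j+\ell_j ,$$
so the clock errors do not accumulate. In particular $\gamma(t)\to\infty$. The Dambis--Dubins--Schwarz theorem provides a standard Brownian motion $W$ with $\int_0^tG\,dB=W(\gamma(t))$. Set $c_k=\gamma(\tau_k)$. For $k\in I_j$ we have $n_{j-1}+\ell_{j-1}\le c_k\le n_j+\ell_j$, and so $|c_k-k|\le2m_j$ by (\ref{lag}).

\medskip\noindent{\bf The cost.}
The intervals $]\beta_j,\tau_{n_j}]$ and $]\beta_j,\zeta_j]$ share a length of at most $3m_j/2$, and differ by a length $m_j|e_j-\bar e_j|$. Moreover $|1-h_j|\le|1-h_j^2|=|\ell_{j-1}|/m_j$. By (\ref{lag}) and (\ref{clip}),
$$\int_{\beta_j}^{\beta_{j+1}}(F_s-G_s)^2ds\le\frac{3\ell_{j-1}^2}{2m_j}+2m_j|e_j-\bar e_j|\le6m_{j-1}\psi(e_{j-1})+2m_j\psi(e_j),$$
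the first term being absent when $j=1$. Doob's inequality for the martingale $\int_0^t(F-G)\,dB$, stopped at $\beta_{J+1}$, now gives
$$\E\max_{k\le n_J}\big(d_1+\dots+d_k-W(c_k)\big)^2\le32\sum_{j\le J}m_j\,\E\psi(e_j).$$
We conclude with (\ref{duration}). \hfill$\diamond$

\subsection{Proof of Theorem \ref{thm}}

Let $(\mu_L)_{L\ge0}$ be a nondecreasing sequence of powers of two with $1\le\mu_L\le2^L$, and put $\kappa_L=(2^LK(\mu_L))^{1/2}$. For $2^L\le k<2^{L+1}$, decompose $X_k$ by Proposition \ref{mart} with $m=\mu_L$. This defines a single martingale difference sequence $(d_k)_{k\ge1}$. Within the $L$-th range, the partial sums of the $X_k-d_k$ are all bounded by $4\sqrt{\mu_L}$ plus one variable of $\LL^2$ norm at most $C\kappa_L$.

If $\sigma>0$, cut the $L$-th range into blocks of length $\mu_L$ and apply Proposition \ref{clock} to $(d_k/\sigma)$. By (\ref{quad}), the $\mathcal E_j$ of this range add up to at most $C\kappa_L^2$. So
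$$\E\max_{k<2^{N+1}}\big(d_1+\dots+d_k-\sigma W(c_k)\big)^2\le C\sum_{L\le N}\kappa_L^2 .$$
The Gaussian variables of the theorem are the increments $\sigma(W(k)-W(k-1))$. If $\sigma=0$, all terms involving $W$ are to be omitted, and the same bound follows from Doob's inequality and (\ref{rem}). In both cases
\begin{equation}\label{total}
D_N:=\max_{k<2^{N+1}}|S_k-\sigma W(k)|\le4\sum_{L\le N}\sqrt{\mu_L}+\sigma\omega_N+A_N ,
\end{equation}
where $\|A_N\|_2\le C\sum_{L\le N}\kappa_L$ and
$$\omega_N=\max_{k<2^{N+1}}\ \sup_{t\ge0,\,|t-k|\le2\mu_N}|W(t)-W(k)| .$$
By the reflection principle, $\p(\omega_N>x)\le2^{N+3}e^{-x^2/(4\mu_N)}$. Hence $\omega_N=O(\sqrt{N\mu_N})$ in $\LL^2$ and almost surely.

It remains to choose $\mu_L$. Let $v_L$ be one of $1/L$, $(\log L)^{1+\eps}$, $L(\log L)^{1+\eps}$, or a positive constant. Take $\mu_L=1$ for $L\le2$. For $L\ge3$, take the largest power of two not exceeding $2^L\wedge(1\vee(2^Lv_L)^{2/p})$. This sequence is nondecreasing, and
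$$\mu_L\asymp(2^Lv_L)^{2/p}\ \ (L\ge3),\qquad\mu_L\le C2^{-(N-L)/p}\mu_N\ \ (L\le N).$$
Put $\rho_L=\sqrt{(L+1)\mu_L}$ if $\sigma>0$, and $\rho_L=\sqrt{\mu_L}$ if $\sigma=0$. The first two terms on the right of (\ref{total}) are $O(\rho_N)$ in $\LL^2$ and almost surely. For the third,
$$\frac{\|A_N\|_2}{\rho_N}\le C\sum_{L\le N}2^{-(N-L)/(2p)}\,\frac{\kappa_L}{\rho_L}.$$
Convolution with a summable sequence preserves boundedness and square summability. We therefore have two criteria.
\begin{itemize}
\item[(A)] If $\sup_L\kappa_L^2/\rho_L^2<\infty$, then $\|D_N\|_2=O(\rho_N)$.
\item[(B)] If $\sum_L\kappa_L^2/\rho_L^2<\infty$, then $\E\sum_NA_N^2/\rho_N^2<\infty$. So $A_N=o(\rho_N)$ and $D_N=O(\rho_N)$ almost surely.
\end{itemize}
Finally, for $L\ge3$,
$$\kappa_L^2\asymp\mu_Lw_L/v_L,\qquad\text{where }w_L=\mu_L^{p/2-1}K(\mu_L).$$
By Lemma \ref{K}, $(w_L)$ is bounded. It is summable if $p<4$ and $M_{p,\alpha}(Q)<\infty$, because $(\mu_L)$ takes each value a bounded number of times. Each item now follows on taking $2^N\le n<2^{N+1}$.

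\medskip\noindent{\bf Proof of Item 1(a).}
Take $v_L=1/L$. Then $\rho_N\asymp2^{N/p}N^{1/2-1/p}$ and $\kappa_L^2/\rho_L^2\asymp w_L$. So (A) applies, and so does (B) when $p<4$ and $M_{p,\alpha}(Q)<\infty$.

\medskip\noindent{\bf Proof of Item 1(b).}
Take $v_L=(\log L)^{1+\eps}$. Then $\rho_N\asymp2^{N/p}N^{1/2}(\log N)^{(1+\eps)/p}$ and $\kappa_L^2/\rho_L^2\le CL^{-1}(\log L)^{-1-\eps}$. So (B) applies.

\medskip\noindent{\bf Proof of Item 2.}
Here $\kappa_L^2/\rho_L^2\asymp w_L/v_L$, and $D_N=\max_{k<2^{N+1}}|S_k|$ whatever the choice of $(v_L)$. For (a), use (A) with $v_L=1$ and (B) with $v_L=L(\log L)^{1+\eps}$. For (b), take a constant $v_L=\eta>0$. By (B) and (\ref{total}),
$$\limsup_{N\to\infty}2^{-N/p}D_N\le\frac{4\eta^{1/p}}{1-2^{-1/p}}\quad\text{a.s.}$$
Letting $\eta\to0$ along a sequence completes the proof. \hfill$\diamond$

\section{Appendix}

The first lemma recalls classical properties of the order (\ref{dom}).

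\begin{Lemma}\label{rules}
If $V\prec g$ and $V'\prec g'$, then $V+V'\prec g+g'$, $VV'\prec gg'$, and $\E(V|\mathcal B)\prec g$ for every $\sigma$-algebra $\mathcal B$.
\end{Lemma}

\noindent{\it Proof.}
The first claim is clear. The space carries $\delta$, so it has no atoms, and $V\prec g$ means that $\int_0^xQ_V\le\int_0^xg$ for all $x$. A nonincreasing function $w\ge0$ is a mixture of indicators of intervals $[0,x[$, so $\int Q_Vw\le\int gw$ (Hardy's lemma). With the Hardy--Littlewood rearrangement inequality, this gives
$$\E|V\xi|\le\int Q_VQ_\xi\le\int gQ_\xi\qquad\text{for every random variable }\xi .$$
For the product, take $\xi=V'\I_A$. Then $Q_\xi\le Q_{V'}\I_{[0,\p(A)[}$, and Hardy's lemma applies again. For the conditional expectation, take $\xi=\p(A|\mathcal B)$. Then $\E(|\E(V|\mathcal B)|\I_A)\le\E|V\xi|$. Since $Q_\xi\le1$ and $\int Q_\xi=\p(A)$, we have $\int gQ_\xi\le\int_0^{\p(A)}g$. \hfill$\diamond$

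\begin{Lemma}\label{cov}
Let $Q$ be any integrable quantile function, $f\in\tF(Q)$ and $X_k=f(Y_k)^{(0)}$. Then (\ref{dep}) holds for all $j,k\ge0$.
\end{Lemma}

\noindent{\it Proof.}
Let $H(t)$ be the length of $\{Q>t\}$. Fix an event $A$ and put $a=\alpha(k)\wedge\p(A)$. For $g,g'\in\tMon(Q)$, $t,t'>0$ and any choice of signs, let
$$\xi=\I_{\pm g(Y_k)>t}^{(0)},\qquad\xi'=\I_{\pm g'(Y_{k+j})>t'}^{(0)} .$$
Then $|\xi|\le1$ and $\|\xi\|_1\le2H(t)$, and similarly for $\xi'$. The set $\{\pm g>t\}$ is an interval, so its indicator is a pointwise limit of differences $\I_{]-\infty,y]}-\I_{]-\infty,x]}$. Hence $\|\E_0\xi\|_1\le2\alpha(k)$ and $\|\E_0((\xi\xi')^{(0)})\|_1\le4\alpha(k)$; for $k=0$ this is trivial. Altogether,
$$\E\big(|\E_0\xi|\,\I_A\big)\le2\big(a\wedge H(t)\big),\qquad\E\big(|\E_0((\xi\xi')^{(0)})|\,\I_A\big)\le4\big(a\wedge H(t)\wedge H(t')\big).$$
Integrated over $t$, and over $(t,t')$, the right sides give $2\int_0^aQ$ and $4\int_0^aQ^2$. Since $g=\int_0^\infty(\I_{g>t}-\I_{-g>t})\,dt$, summing over the signs yields
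$$\E_0\big(g(Y_k)^{(0)}\big)\prec4Q\chi_k,\qquad\E_0\Big(\big(g(Y_k)^{(0)}g'(Y_{k+j})^{(0)}\big)^{(0)}\Big)\prec16Q^2\chi_k .$$
These bounds pass to absolutely convex combinations, and then to $\LL^1$ limits, which are $\LL^2$ limits when $Q$ is bounded. This proves the first part of (\ref{dep}), and that $\E_0((X_kX_{k+j})^{(0)})\prec16Q^2\chi_k$.

On the other hand, the first part and Lemma \ref{rules} give $X_k\E_kX_{k+j}\prec16Q^2\chi_j$. Hence $\E_0((X_kX_{k+j})^{(0)})\prec32Q^2\chi_j$. As $\chi_k\chi_j$ equals $\chi_k$ or $\chi_j$, the second part follows. \hfill$\diamond$

\begin{Lemma}\label{K}
Let $Q\ge1$ on $[0,1[$. If $p\in]2,4[$ and $\Lambda_{p,\alpha}(Q)<\infty$, or if $p=4$ and $M_{4,\alpha}(Q)<\infty$, then $m^{p/2-1}K(m)$ is bounded. If $p\in]2,4[$ and $M_{p,\alpha}(Q)<\infty$, it is summable over the powers of two.
\end{Lemma}

\noindent{\it Proof.}
For $p=4$, note that $mK(m)\le M_{4,\alpha}(Q)$. Let $p<4$ and $\Lambda=\Lambda_{p,\alpha}(Q)$. We have $QR=(QR^{p-1})^{2/p}(Q/R)^{1-2/p}$, and $Q/R=1/\alpha^{-1}$ is nondecreasing. So, for $0<y<1$,
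$$\int_0^yQR\le\Big(\frac{Q(y)}{R(y)}\Big)^{1-2/p}\int_0^y\Big(\frac\Lambda x\Big)^{2/p}dx=C\Big(\frac{yQ(y)}{R(y)}\Big)^{1-2/p}\le CR(y)^{2-p}.$$
Thus $\int_{\{R>t\}}QR\le Ct^{2-p}$ for all $t>0$, and
$$K(m)=\frac2m\int_0^{\sqrt m}t\Big(\int_{\{R>t\}}QR\Big)dt\le Cm^{1-p/2}.$$
For the last claim, multiply the bound $\sum_{i\ge0}2^{i(p/2-1)}(1\wedge2^{-i}R^2)\le CR^{p-2}$ by $QR$ and integrate. \hfill$\diamond$

\end{document}
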